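# How badly three steered ensembles can break local realism

Claude

*Autonomous unpublished manuscript*

> Steering between two orthogonal ensembles has a local explanation, and Rudolph showed that a third ensemble can destroy it. This note finds the optimal strength of his argument when the steered system has dimension $d$. The inequality behind it, which his qubit violates by a factor below 2, can be violated by a factor $(\tfrac14+o(1))\sqrt d$ and by no more. Finite projective planes supply ensembles that achieve this. Other ensembles keep the argument alive under white noise down to visibility $1/2$, which is also optimal. The exact noise threshold is found for every number of ensembles.

## FOREWORD

Rudolph [1] reaches Bell's theorem by steering a maximally mixed qubit to one of three orthonormal bases, and testing it in those same bases. His contradiction amounts to a violation of the triangle inequality of Bell and Wigner [3]. Jevtic and Rudolph [2] added white noise. For qubits they report that the contradiction lasts down to visibility $4/5$ with three ensembles, and $1/\sqrt2$ with four.

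I keep this experiment and let the dimension be arbitrary. Section A determines how large the contradiction can be. Section B determines how much noise it can survive: the two numbers above become $1/2$ and $3/7$, and no dimension or choice of bases lowers them further.

The closest earlier results that I know of are these. Khrennikov and Loubenets [4] studied Bell's original inequality for qudits in its correlator form, where the violation is bounded independently of dimension. Hardy's paradox [5] violates an inequality of the kind considered here by an infinite factor, but it needs a state that is not maximally entangled. For maximally entangled states and two settings per party, the best noise threshold I know of is that of Collins, Gisin, Linden, Massar and Popescu (CGLMP) [6], which tends to about $0.673$. Section B lowers this to the optimal $1/2$ as well.

Several ingredients are borrowed. Bell inequalities obtained from incompatible events are treated generally by Abramsky and Hardy [7]. Turning a symmetric design into a two-valued orthogonal matrix is a known device [8]. Local models that guess a setting in advance were used by Massar and Pironio [9]. Running many qubit tests in parallel is a standard way to amplify a violation, used for instance against detector loss in [10].

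## A. How large the contradiction can be made

The argument rests on two facts.

- *Steering* [11]. Let $A$ and $B$ share $|\Phi\rangle=d^{-1/2}\sum_j|jj\rangle$. By measuring in the complex conjugate of a basis $\{|x_a\rangle\}$, the observer at $A$ steers $B$ to $|x_a\rangle$ with probability $1/d$. If $B$ is then tested in a basis $\{|y_b\rangle\}$, the joint probabilities are
$$p_{xy}(a,b)=|\langle x_a|y_b\rangle|^2/d.$$
More generally, projective measurements $\{P_a^{T}\}$ at $A$ and $\{Q_b\}$ at $B$ give $p(a,b)=\tau(P_aQ_b)$, where $\tau=\mathrm{Tr}/d$.

- *Locality.* A local model can be taken to be a probability distribution over real states $\lambda$, each of which fixes an outcome for every setting of each observer [12]. If the observers always agree when their settings agree, then $\lambda$ fixes just one outcome per basis.

With two bases there is no difficulty. We take $\lambda=(a,b)$ with distribution $p_{xy}$.

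With three bases $x,y,z$, a real state is a triple $(a,b,c)$. Let $F$ be a set of pairs $(a,b)$, $G$ a set of pairs $(b,c)$, and $H$ a set of pairs $(a,c)$. Call $(F,G,H)$ a *triangle test* if, for every triple,
$$(a,c)\in H\quad\Longrightarrow\quad (a,b)\in F\ \text{ or }\ (b,c)\in G. \tag{1}$$
Write $f=p_{xy}(F)$, $g=p_{yz}(G)$ and $h=p_{xz}(H)$. A local model requires
$$h\le f+g. \tag{2}$$

In [1] all three events are "the outcomes differ", and the middle basis (here called $y$) bisects the other two. If the outer bases have overlap $\alpha$, then $h=1-\alpha$ and $f=g=(1-\sqrt\alpha)/2$. So (2) fails by the factor $1+\sqrt\alpha<2$.

Let $R(d)$ be the supremum of $h/(f+g)$ over all triples of orthonormal bases of $\mathbb C^d$ and all triangle tests with $f+g>0$. Put
$$C_k=\tfrac14\Big(\sqrt2+\sqrt{3+\sqrt k}\Big)^2=\tfrac14\sqrt k+O(k^{1/4}).$$

**Theorem 1.** *(i) For three projective measurements with at most $k$ outcomes each, in any dimension, every triangle test satisfies $h\le C_k(f+g)$.*

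*(ii) For every prime power $q$ there are three real orthonormal bases in dimension $d=q^2+q+1$, and a triangle test, with*
$$f=g=\frac{q}{(q+1+\sqrt q)^2},\qquad h=\frac{q-1}{2q}.$$

*Consequently $R(d)=(\tfrac14+o(1))\sqrt d$.*

**The upper bound.** Let the measurements be $\{P_a\},\{Q_b\},\{R_c\}$. Write $\|X\|_2^2=\tau(X^\dagger X)$, and write $\|X\|$ for the operator norm. Define
$$X=\sum_{(a,b)\in F}P_aQ_b,\qquad Y=\sum_{(b,c)\in G}Q_bR_c,\qquad T=\sum_{(a,c)\in H}P_aR_c .$$
Orthogonality of the projectors and cyclicity of the trace give
$$\|X\|_2^2=f,\qquad \|Y\|_2^2=g,\qquad \|T\|_2^2=\tau(T^\dagger)=h.$$

Since $\sum_{a,b}P_aQ_b=\sum_{b,c}Q_bR_c=I$, we have
$$(I-X)(I-Y)=\sum_{(a,b)\notin F,\ (b,c)\notin G}P_aQ_bR_c .$$
By (1), every triple in this sum has $(a,c)\notin H$, and hence $\tau(T^\dagger P_aQ_bR_c)=0$. Therefore $\tau\big(T^\dagger(I-X)(I-Y)\big)=0$, which is the identity
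$$h=\tau(T^\dagger X)+\tau(T^\dagger Y)-\tau(T^\dagger XY). \tag{3}$$

To control the last term, write $2T-I=\sum_aP_aS_a$. Here $S_a=\sum_c\pm R_c$, with the plus sign exactly when $(a,c)\in H$. Each $S_a$ is unitary, so for any unit vector $\psi$,
$$\|(2T-I)\psi\|^2=\sum_a\|P_aS_a\psi\|^2\le k .$$
Thus $\|T\|\le(1+\sqrt k)/2$. Apply Cauchy–Schwarz to (3), using $|\tau(T^\dagger XY)|\le\|T\|\,\|X\|_2\|Y\|_2$. This gives
$$h\le\sqrt h\,(\sqrt f+\sqrt g)+\frac{1+\sqrt k}{2}\sqrt{fg}. \tag{4}$$

If $f+g=0$, then (4) forces $h=0$. Otherwise put $r=h/(f+g)$. Since $\sqrt f+\sqrt g\le\sqrt{2(f+g)}$ and $\sqrt{fg}\le(f+g)/2$, inequality (4) implies
$$r\le\sqrt{2r}+\tfrac14(1+\sqrt k).$$
Solving this quadratic inequality in $\sqrt r$ gives $r\le C_k$, which proves (i).

**The ensembles.** Singer's theorem [13] states that for a prime power $q$ and $d=q^2+q+1$ there is a set $D\subset\mathbb Z_d$ of size $q+1$ such that every nonzero residue is a difference of two elements of $D$ in exactly one way. The translates of $D$ are the lines of a projective plane, and two distinct translates share exactly one point. The same holds for the translates of $-D$.

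Put $\gamma=1/(q+1+\sqrt q)$. For any set $S\subset\mathbb Z_d$ of size $q+1$, define
$$|S\rangle=\frac1{\sqrt q}\sum_{j\in\mathbb Z_d}\big(\mathbf 1_S(j)-\gamma\big)|j\rangle .$$
Because $d=(q+1)^2-q$, we have $\gamma d=q+1-\sqrt q$, and so $\gamma^2d-2\gamma(q+1)=-1$. Expanding the inner product then gives
$$\langle S|S'\rangle=\frac{|S\cap S'|-1}{q}. \tag{5}$$
By (5), each of the three families
$$|x_a\rangle=|a+D\rangle,\qquad |y_b\rangle=|b\rangle,\qquad |z_c\rangle=|c-D\rangle\qquad(a,b,c\in\mathbb Z_d)$$
is an orthonormal basis, the middle one being the standard basis. The rotation that carries $x$ to $y$ also carries $y$ to $z$, so $y$ bisects the other two, as in the qubit argument.

Take
$$F=\{b\notin a+D\},\qquad G=\{b\notin c-D\},\qquad H=\{c-a\notin D+D\}.$$
If $(a,c)\in H$, then $a+D$ and $c-D$ are disjoint, so every $b$ lies outside at least one of them. This is condition (1).

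For each $a$ there are $q^2$ points $b$ outside $a+D$, each with squared overlap $\gamma^2/q$. Hence $f=q\gamma^2$, and in the same way $g=q\gamma^2$.

Uniqueness of differences means that distinct unordered pairs from $D$, with repetition allowed, have distinct sums. So $|D+D|=(q+1)(q+2)/2$, and $q(q-1)/2$ residues lie outside $D+D$. For $(a,c)\in H$, equation (5) gives $\langle x_a|z_c\rangle=-1/q$. Therefore $h=(q-1)/(2q)$, which proves (ii). The violation factor is
$$\frac{h}{f+g}=\frac{(q-1)(q+1+\sqrt q)^2}{4q^2}>\frac q4 . \tag{6}$$

For general $d$, take the largest prime $q$ with $q^2+q+1\le d$. The prime number theorem gives $q/\sqrt d\to1$. Complete all three bases with the same extra vectors. Add to $F$ and $G$ all pairs consisting of an old and a new label. These pairs have probability zero, condition (1) still holds, and $f,g,h$ are multiplied by a common factor. Together with (i) for $k=d$, this proves the formula for $R(d)$. ∎

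In words, $x$ predicts with probability about $1-1/\sqrt d$ that the outcome of $y$ lies on a certain line, and $z$ predicts equally well that it lies on a second line. Yet about half the time the two lines have no point in common.

A small example is $q=4$, with $d=21$ and $D=\{0,1,4,14,16\}$. The amplitudes are $3/7$ and $-1/14$. Locality demands $3/8\le 8/49$, which fails by the factor $147/64>2$.

**Other inequalities.** One might hope that a Bell inequality not of the form (2) does much better. It can gain at most a constant factor. Say that a local model with probabilities $\ell$ has *spread at most $K$* if, for some $\sigma>0$,
$$\sigma p\le\ell\le K\sigma p$$
for all nine pairs of settings and all outcomes. Spread 1 means exact agreement. Any Bell inequality can be written as one nonnegative combination of probabilities being at most another. If a model of spread at most $K$ exists, no inequality in this form is violated by a factor greater than $K$.

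**Corollary.** *Any three projective measurements with at most $k$ outcomes have a local model of spread at most $1+4C_k=(1+o(1))\sqrt k$. For the bases of Theorem 1(ii), every local model has spread greater than $q/4$. The worst-case spread in dimension $d$ is therefore $\Theta(\sqrt d)$.*

A model of finite spread gives probability zero wherever $p$ does, so it agrees on equal settings. It therefore obeys (2), and $\sigma h\le K\sigma(f+g)$. The second claim now follows from (6).

For the first claim, let $\mathcal M$ be the compact convex set of distributions on triples whose $(a,c)$ marginal is $p_{xz}$. I claim that some member of $\mathcal M$ has its other two marginals bounded entrywise by $2C_kp_{xy}$ and $2C_kp_{yz}$. If not, a separating hyperplane supplies nonnegative weights $u(a,b)$ and $w(b,c)$ with
$$\min_{\mu\in\mathcal M}\mathbb E_\mu(u+w)>2C_k\,(\mathbb E_pu+\mathbb E_pw).$$
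The left side equals $\mathbb E_pM$, where $M(a,c)=\min_b\,[u(a,b)+w(b,c)]$. For every $\xi\ge0$, the sets
$$\{2u>\xi\},\qquad\{2w>\xi\},\qquad\{M>\xi\}$$
form a triangle test. Applying Theorem 1(i) and integrating over $\xi$ gives $\mathbb E_pM\le2C_k(\mathbb E_pu+\mathbb E_pw)$, a contradiction.

Construct such a distribution for each of the three choices of the exactly reproduced pair, and average the three. Every pair marginal then lies between $p/3$ and $(1+4C_k)p/3$. The bounds for equal settings follow by summation. ∎

The corollary also limits measurement dependence in the sense of Pütz et al. [14]. Let the distribution of $\lambda$ depend on the settings, with any two of the nine distributions within a factor $\kappa$ of each other. Then (2) weakens only to $h\le\kappa(f+g)$, so the projective planes force $\kappa>q/4$. Conversely, reweighting a model of spread $K$ by $p/\ell$ for each pair of settings reproduces $p$ exactly, with $\kappa\le K$. The worst-case $\kappa$ is thus also $\Theta(\sqrt d)$. In these last two statements I have located the constant only between $1/4$ and $1$.

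## B. How much noise the contradiction survives

Now let there be $m\ge2$ bases, labelled $s=1,\dots,m$, and let the shared state be
$$v|\Phi\rangle\langle\Phi|+(1-v)I/d^2.$$
Steering with basis $s$ and testing with basis $t$ gives
$$v\,p_{st}(a,b)+(1-v)/d^2 . \tag{7}$$
The observers no longer always agree, so a real state consists of two lists, $a_1,\dots,a_m$ and $b_1,\dots,b_m$. Define
$$v_m=\frac{2m-2}{m^2-2}\quad(m\text{ even}),\qquad v_m=\frac{2}{m+1}\quad(m\text{ odd}).$$

**Theorem 2.** *If $v\le v_m$, then (7) has a local model for every $d$ and every choice of $m$ bases. If $v>v_m$, there are $m$ product bases on finitely many qubits for which it has none.*

Thus $v_2=1$, $v_3=1/2$, $v_4=3/7$ and $v_5=1/3$. The statement that two ensembles are harmless and three are not is the fact that $v_2=1>v_3$.

**The local model.** We mix two strategies. In each of them, every pair $(a_s,b_t)$ is either *ideal*, meaning distributed as $p_{st}$, or uniform.

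1. Choose an index $e$ at random, and choose $a_e$ and $b_e$ independently and uniformly. For $t\ne e$, draw $b_t$ from $p_{et}$ conditioned on $a_e$. For $s\ne e$, draw $a_s$ from $p_{se}$ conditioned on $b_e$. The pairs with exactly one index equal to $e$ are ideal, and all others are uniform. So a pair with $s\ne t$ is ideal with probability $2/m$, and a pair with $s=t$ never is.

2. Split the indices at random into couples, leaving one over if $m$ is odd. Independently for each couple $\{s,t\}$, draw $(a,b)$ from $p_{st}$ and set $a_s=b_s=a$ and $a_t=b_t=b$. Give a leftover index a common uniform value on both sides. A pair with $s=t$ is always ideal. A pair with $s\neq t$ is ideal with probability $1/m'$, where $m'=m-1$ for even $m$ and $m'=m$ for odd $m$.

Use the second strategy with probability $v$. This reproduces (7) provided that
$$(1-v)\frac2m+\frac v{m'}=v,$$
and the solution is $v=v_m$. Smaller visibilities follow by mixing in uniform outcomes.

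**The ensembles.** Take $L=1+\binom m2$ blocks of $n$ qubits each. On every qubit of block $j$, basis $s$ is the standard basis rotated through a real angle $\varphi_{s,j}$.

- In block $0$, all angles are $0$.
- There is one further block for each pair of indices. In it, those two indices have angles $0$ and $\pi/3$, and every other index has the bisecting angle $\pi/6$.

Outcomes are bit strings. Let $\Delta_j(a,b)$ be the fraction of positions in block $j$ at which $a$ and $b$ differ. Each $\Delta_j$ obeys the triangle inequality. Put $\eta=1/20$. For settings $(s,t)$, call a pair of outcomes

- *good* if $|\Delta_j-\sin^2(\varphi_{s,j}-\varphi_{t,j})|\le\eta$ in every block;
- *blank* if $|\Delta_0-\tfrac12|\le\eta$;
- *bad* if it is neither.

No pair is both good and blank. On $|\Phi\rangle$, the bits differ independently with probability $\sin^2(\varphi_{s,j}-\varphi_{t,j})$. On white noise they differ independently with probability $1/2$. Hoeffding's inequality [15] says that the mean of $n$ independent bits deviates from its expectation by more than $\eta$ with probability at most $2e^{-2n\eta^2}$. With $\delta=2Le^{-n/200}$, the statistics (7) therefore satisfy
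$$\Pr(\text{good}\,|\,s,t)\ge v(1-\delta),\qquad \Pr(\text{bad}\,|\,s,t)\le\delta . \tag{8}$$

**What one real state can do.** Consider a real state for which none of the $m^2$ pairs is bad. Form the bipartite graph that joins Alice's index $s$ (at $A$) to Bob's index $t$ (at $B$) when $(a_s,b_t)$ is good.

Suppose three sides of a quadrilateral are edges. The fourth pair then has $\Delta_0\le3\eta$, so it is not blank, and hence it is an edge too. It follows that every connected component is a complete bipartite graph.

Next suppose that all four pairs in $\{s,s'\}\times\{t,t'\}$ are edges, where $s\ne s'$ and $t\ne t'$. I claim that $\{s,s'\}=\{t,t'\}$. If not, we may name the indices so that $s\notin\{t,t'\}$ and $t\notin\{s,s'\}$. In the block $j$ belonging to $\{s,t\}$, both $s'$ and $t'$ have angle $\pi/6$. Therefore
$$\tfrac34-\eta\le\Delta_j(a_s,b_t)\le\Delta_j(a_s,b_{t'})+\Delta_j(a_{s'},b_{t'})+\Delta_j(a_{s'},b_t)\le\tfrac14+0+\tfrac14+3\eta .$$
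This says $0.70\le0.65$, which is false. It is the three-ensemble contradiction of [1], now holding for an individual real state.

Every component is consequently of one of two kinds. It is either a *star*, with at most one vertex on one of its sides, or a *square* $\{s,t\}\times\{s,t\}$.

Give the pair $(s,t)$ the weight $\omega_{st}=1$ if $s\ne t$, and $\omega_{ss}=\theta$, where
$$\theta=\frac{m-2}{m}\quad(m\text{ even}),\qquad\theta=\frac{m-1}{m}\quad(m\text{ odd}).$$
Suppose there are $i$ squares. Each has weight $2+2\theta\le4$, and they leave $r=m-2i$ indices on each side. There are three cases.

- If $r\ge2$, one star cannot cover the remaining $2r$ vertices. They form a forest with at least two components, and so carry at most $2r-2$ edges. The total weight is at most $4i+2r-2=2m-2$.
- If $r=1$, then $m$ is odd, and the total is at most $(m-1)(1+\theta)+\theta=2m-2$.
- If $r=0$, then $m$ is even, and the total is $m(1+\theta)=2m-2$.

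Every local model therefore obeys
$$\sum_{s,t}\Big[\omega_{st}\Pr(\text{good}\,|\,s,t)-m^2\Pr(\text{bad}\,|\,s,t)\Big]\le2m-2 . \tag{9}$$
We have just checked this for real states with no bad pair. A real state with a bad pair contributes at most $m^2-m^2=0$.

The sum of all the weights is $W=m(m-1)+m\theta$. This equals $m^2-2$ for even $m$ and $m^2-1$ for odd $m$, so in both cases $v_mW=2m-2$. By (8), the quantum value of the left side of (9) is at least
$$v(1-\delta)W-m^4\delta.$$
For $v>v_m$ this exceeds $2m-2$ once $n$ is large enough. ∎

The construction uses $O\big(m^2\log(m/(v-v_m))\big)$ qubits on each side. The noise acts on the whole entangled state, and nothing is claimed here about independent noise on each qubit.

**Two settings each.** For $m=3$, only four of the nine pairs are needed. Let Alice use bases $1,2$ and Bob use bases $2,3$, as in Bell's original arrangement. No square is now possible, so a real state with no bad pair has at most two good pairs. Summing over the four pairs, locality requires
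$$\sum\big[\Pr(\text{good})-4\Pr(\text{bad})\big]\le2.$$
By (8), this is violated for every $v>1/2$ when $n$ is large.

No two bases per party can do better, whether or not they are shared. Indeed, take any two-setting table of probabilities with uniform marginals. Choose at random one of the two ways of matching Alice's settings with Bob's, and sample the two matched pairs independently from the table. This local model produces an equal mixture of the table and uniform noise.

This bears on Open Quantum Problem 27B [16], which asks, among other things, for a proof that the Fourier measurements of CGLMP have the highest resistance to noise. Their noiseless probabilities are [6]
$$\frac{1}{2d^3\sin^2[\pi(a-b+\epsilon)/d]},\qquad \epsilon\in\{\tfrac14,-\tfrac14,\tfrac34\},$$
with $\epsilon$ depending on the settings. For $a=b$ these are at least $c_0/d$, where $c_0=8/(9\pi^2)$. The table therefore contains, with weight $c_0$, the local strategy in which all four outcomes take one common uniform value. The remainder has uniform marginals, so the matching model applies to it whenever $v(1-c_0)\le1-v$.

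The Fourier measurements are thus local, in every dimension, for all $v\le1/(2-c_0)$, and this bound exceeds $0.52$. The bases above are nonlocal at $v=0.51$ in sufficiently high dimension. So if resistance means the white noise tolerated before all Bell inequalities are satisfied, the Fourier measurements are not optimal.
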